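\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\calC}{\mathcal C}
\newcommand{\form}[1]{\langle#1\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Steinhaus sets]{The Steinhaus problem for rational lattices in dimension at least seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Steinhaus set for a lattice in $\R^n$ is a set that meets every isometric copy of the lattice in exactly one point. Jackson and Mauldin constructed one for $\Z^2$. We prove that no lattice of dimension $n\ge7$ with rational Gram matrix has a Steinhaus set. No measurability is assumed. We first show that for $n\ge6$ a Steinhaus set gives a solution of the corresponding problem over every $p$-adic field, whatever the class number of the lattice. Then we show that the $2$-adic problem has no solution for $n\ge7$.
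\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a lattice in $\R^n$ and write $Q(x)=x\cdot x$. A \emph{Steinhaus set} for $\Lambda$ is a subset of $\R^n$ that meets $g\Lambda+t$ in exactly one point, for every rotation $g$ and every vector $t$. We call $\Lambda$ \emph{rational} if, after rescaling, $Q$ takes integer values on it. We prove the following.
\begin{enumerate}
\item If a rational lattice of dimension at least $6$ has a Steinhaus set, then each of its $p$-adic completions is admissible in the sense of Section~\ref{SecLocal} (Theorem~\ref{ThmLocalGlobal}).
\item No lattice of rank at least $7$ over $\Z_2$ is admissible (Theorem~\ref{ThmTwo}).
\item Therefore no rational lattice of dimension at least $7$ has a Steinhaus set (Theorem~\ref{ThmMain}). Examples are $E_7$, $E_8$ and the Leech lattice.
\end{enumerate}

Steinhaus posed the problem for $\Z^2$ in the 1950s, and Jackson and Mauldin \cite{JM} proved that such a set exists. See \cite{Survey} for the history and for the problem for other lattices. For $\Z^n$ with $n\ge4$ there is a well-known easy obstruction: adjoining $(\frac12,\frac12,\frac12,\frac12,0,\dots,0)$ gives a larger lattice with the same set of lengths. Most of the work in higher dimensions has concerned Lebesgue measurable sets. Kolountzakis and Wolff \cite{KW} excluded these for $\Z^n$ with $n\ge3$, and Kolountzakis and Papadimitrakis \cite{KP} found a short arithmetic proof. This was extended to some other lattices by Mauldin and Yingst \cite{MY}, and to all rational lattices of dimension at least $3$ by Chan and Mauldin \cite{CM}. Our theorem removes the measurability hypothesis from the last result when $n\ge7$. We do not settle dimensions $3$ to $6$. In particular we do not settle the case of $\Z^3$, whose conditions modulo primes were studied by Goldstein and Mauldin \cite{GM}.

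A Steinhaus set $S$ has $2^n$ points in each coset of $\frac12\Lambda$, and one hopes to contradict this by working modulo powers of~$2$. The difficulty is that $S$ only avoids the lengths that occur in $\Lambda$ itself. Finitely many small numbers may be represented by every completion of $\Lambda$ but not by $\Lambda$, so we need a coset in which the points of $S$ are far apart. We show that if there were no such coset, then the autocorrelation of $S$ would have a nonzero continuous part. From this part we extract a measurable Steinhaus set, which the argument of \cite{KP} excludes. The use of a continuous part in distance problems goes back to Furstenberg, Katznelson and Weiss \cite{FKW}. The idea of using arithmetic averages to reduce an unmeasurable problem to a measurable one appears in the work of Davies \cite{Davies} on chromatic numbers. The $2$-adic problem is then settled by two rank computations over $\F_2$, in the spirit of the bounds of Blokhuis and Moorhouse \cite{BM} for ovoids.

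\section{Admissible lattices}\label{SecLocal}

Let $W$ be a nondegenerate quadratic space over $\Q_p$, with quadratic form $Q$ and polar form $b(x,y)=Q(x+y)-Q(x)-Q(y)$. If $L\subset W$ is a $\Z_p$-lattice then $L^\#$ denotes its dual with respect to $b$. We call $L$ \emph{admissible} if every lattice $M\supseteq L$ contains a set $T$, with exactly one point in each coset of $L$ in $M$, such that
\begin{equation}\label{EqAdm}
Q(x-x')\notin Q(L)\qquad\text{for all distinct }x,x'\in T.
\end{equation}
Rescaling $Q$ does not affect this property.

\begin{lem}\label{LemMax}
Suppose $L$ is admissible.
\begin{enumerate}
\item No lattice $M\supsetneq L$ has $Q(M)\subseteq Q(L)$.
\item No lattice $N\supsetneq L^\#$ has $Q(N)\subseteq Q(L^\#)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is immediate from \eqref{EqAdm}. Suppose $N$ is as in the second. By Witt's theorem every vector of $N$ lies in $gL^\#$ for some $g\in O(W)$. By compactness finitely many $g$ suffice. Choose $M$ containing $L$ and all these $gL$, and choose $T\subset M$ as in the definition. The points of $T$ are distinct modulo $gL$, and $[M:gL]=[M:L]$. So $T$ has one point in each coset of $gL$ in~$M$.

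Let $\psi$ be a character of $\Q_p$ with kernel $\Z_p$. It follows that $\sum_{x\in T}\psi(b(\xi,x))=0$ for all $\xi\in N\setminus M^\#$. Summing over $\xi\in N/M^\#$ gives
\[
|T|=[N:M^\#]\cdot|T\cap N^\#|.
\]
This is impossible, because $0<|T|=[L^\#:M^\#]<[N:M^\#]$.
\end{proof}

For the rest of this section and the next we take $p=2$, and write $v$ for the valuation. We use the following facts from \cite[\S\S82, 91, 93]{OM}. Write $H$ and $A$ for the binary forms $xy$ and $x^2+xy+y^2$. Every lattice is an orthogonal sum of \emph{blocks} $\form a$, $2^sH$ and $2^sA$. We say that these have \emph{levels} $v(a)$, $s$ and $s$. Their duals are $\form{1/4a}$, $2^{-s}H$ and $2^{-s}A$. A lattice is \emph{integral} if $Q$ is $\Z_2$-valued on it, and \emph{maximal} if it is maximal among integral lattices. A maximal lattice has the form $H^r\oplus J_0$, where $J_0$ consists of all the vectors with $Q\in\Z_2$ in an anisotropic space. A maximal lattice of rank at least $4$ represents every element of $\Z_2$.

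\begin{lem}\label{LemUniversal}
A form $\sum_{i=1}^4a_ix_i^2$ with all $v(a_i)\in\{0,1\}$, and with $a_1$ a unit, represents every element of $\Z_2$.
\end{lem}

\begin{proof}
To represent all units, it is enough by Hensel's lemma to show that the last three terms represent every even class modulo~$8$. If $a_2,a_3,a_4$ include both a unit and a non-unit, then these two terms supply $4$ and a class $\equiv2\pmod4$. If all three are units then two are congruent modulo $4$. Their sum is $\equiv2\pmod 4$, and the third term supplies~$4$. If none is a unit then two are congruent modulo $8$, say to $a$. Then we get $0$, $a$ and $4$, and we get $a+4$ either as the third coefficient or as the sum of all three.

It remains to represent twice any unit. If some $a_i$ is not a unit, double the variables that have unit coefficients and divide the form by~$2$. If all are units, we may suppose $a_1\equiv a_2\pmod4$. Then restrict to the span of
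\[
(1,1,0,0),\quad(a_2,-a_1,0,0),\quad(0,0,2,0),\quad(0,0,0,2)
\]
and divide by~$2$. In either case the new form satisfies the hypothesis of the lemma after reordering, so it represents all units.
\end{proof}

\begin{lem}\label{LemStable}
Suppose the blocks of level at most $s$, in some splitting of $L$, have total rank at least~$4$. Then $Q(L)+2^s\Z_2=Q(L)$.
\end{lem}

\begin{proof}
We may take $s=0$, and it suffices to prove the conclusion for an orthogonal summand. It is clear for a block $2^tH$ with $t\le0$. The forms $A$ and $\form{1,3}$ have the same values. So it is enough to treat $f=\sum_{i=1}^4a_ix_i^2$ with all $v(a_i)\le0$. Fix $x$ and put $c=f(x)$. We must represent every element of $c+\Z_2$.

Any term $a_ix_i^2$ may be multiplied by any element of $1+8\Z_2$. So we are done if some term has valuation at most $-3$. Suppose there is no such term. Call a term \emph{active} if its valuation is $-2$. An active term can be changed by any element of $2\Z_2$. Call an index $i$ even or odd according to the parity of $v(a_i)$.

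(a) Suppose no term is active. If all indices are even then $c\in\Z_2$, and otherwise $c\in\frac12\Z_2$. Multiply the variables by powers of $2$ so that all $v(a_i)\in\{0,-1\}$. Then Lemma~\ref{LemUniversal}, applied to $f$ or to $2f$, finishes the proof.

(b) Suppose there is an active term, and also an inactive term with even index. The latter is a unit or is divisible by $4$, so we can change it by a unit. Together with the changes available in the active term, this gives all of $c+\Z_2$.

(c) Suppose one term is active and the other three indices are odd. Each of those three terms can be changed by half a unit, by switching it between valuation $-1$ and positive valuation. Two of the three units are congruent modulo $4$. Making those two changes alters $c$ by a unit, and we finish as in~(b).

(d) Otherwise, at least two terms are active and every inactive term has odd index. If there is an odd index, set two active terms to zero, and switch a term of odd index if this is needed to restore $c$ modulo $\Z_2$. If all four terms are active, then either two of them or all four have sum in $\Z_2$, and we set those to zero. In both cases we have kept $c$ modulo $\Z_2$ and arrived at (a) or~(b).
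\end{proof}

\section{The obstruction at the prime two}\label{SecTwo}

In this section we suppose that $L$ is an admissible $\Z_2$-lattice of rank at least $7$, and work toward a contradiction. Put $\calC=Q(L)$. This compact set is stable under addition of some nonzero fractional ideal, by Lemma~\ref{LemStable}. We rescale $Q$ so that the largest such ideal is $\Z_2$. That is,
\begin{equation}\label{EqNorm}
\calC+\Z_2=\calC\qquad\text{and}\qquad\calC+\tfrac12\ne\calC.
\end{equation}
Split $L$ into blocks and write $L=K\oplus J$, where $K$ is the sum of the blocks of negative level.

\begin{lem}\label{LemShape}
$J$ is maximal, $\calC=Q(K)+\Z_2$, and $K$ is one of
\[
0,\qquad\form{u/4},\qquad\form{u/8},\qquad\form{u/4,u'/8},\qquad
\form{u/4,u'/4}\text{ with }u\equiv u'\ (\mathrm{mod}\ 4),
\]
where $u$ and $u'$ are units.
\end{lem}

\begin{proof}
Lemma~\ref{LemStable} and \eqref{EqNorm} give $\rk K\le3$, so $\rk J\ge4$. Replacing $J$ by a larger integral lattice would not enlarge $\calC$, so $J$ is maximal by Lemma~\ref{LemMax}(1). Hence $Q(J)=\Z_2$ and $\calC=Q(K)+\Z_2$.

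A block of level $-1$ takes exactly the values $0$ and $\frac12$ modulo $\Z_2$. By \eqref{EqNorm} there is no such block in $K$. It follows that $K^\#$ is integral. The blocks of $J^\#$ have level at most $0$, so $Q(J^\#)+\Z_2=Q(J^\#)$ by Lemma~\ref{LemStable}. Now Lemma~\ref{LemMax}(2) shows that $K^\#$ is maximal.

A binary block of $K^\#$ would have level at least $2$, contrary to maximality. So $K^\#$ is diagonal. No nonempty set of its coefficients has sum divisible by $4$, since otherwise we could adjoin half the sum of the corresponding basis vectors. So the list of coefficients modulo $4$ is empty or is one of
\[
(u),\quad(2),\quad(u,2),\quad(u,u),\quad(u,u,u)
\]
with $u$ odd. The last would give $\calC=\frac14\Z_2$, contrary to \eqref{EqNorm}. The others give the stated possibilities for~$K$.
\end{proof}

\begin{lem}\label{LemHalf}
$K$ is $0$ or $\form{u/4}$. Furthermore $J=E\oplus J_1$, where $E$ has rank $6$, and $J_1$ either is zero or represents a unit.
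\end{lem}

\begin{proof}
Write $J=H^r\oplus J_0$ as in Section~\ref{SecLocal}. Let $J_0'$ be the lattice of vectors with $Q\in\frac12\Z_2$ in the anisotropic space spanned by $J_0$. Define $i$ and $j$ by $[J_0':J_0]=2^i$ and $[J_0:2J_0']=2^j$. These two quotients carry anisotropic quadratic forms over $\F_2$. So $i,j\le2$, and $\rk J=2r+i+j$. Let $J'$ be obtained from $J$ by halving one isotropic basis vector of each $H$, and replacing $J_0$ by $J_0'$. Then $Q(J')\subseteq\frac12\Z_2$, and $m=[J':J]$ equals $2^{r+i}$. Since $\rk J\ge5$ we have $m\ge4$.

Apply admissibility to $K\oplus J'$, obtaining points $(t_a,y_a)$ for $a=1,\dots,m$. We have $Q(t_a-t_c)\in\calC$, so for $a\ne c$ condition \eqref{EqAdm} gives
\begin{equation}\label{EqHalf}
Q(y_a-y_c)\in\tfrac12+\Z_2\qquad\text{and}\qquad Q(t_a-t_c)+\tfrac12\notin\calC.
\end{equation}

Suppose $K$ is one of the last three lattices in Lemma~\ref{LemShape}. Then it has a subgroup $K_1$ of index $2$ with $Q(K_1)+\frac12\subseteq\calC$. For $\form{u/8}$ and $\form{u/4,u'/8}$ take the vectors with even last coordinate, and note that $\calC$ contains $\frac12\Z_2$ and $\frac14\Z_2$ respectively. For $\form{u/4,u'/4}$ take the vectors with even coordinate sum. By \eqref{EqHalf} the $t_a$ are distinct modulo $K_1$, contrary to $m\ge4$. This proves the first claim, and shows that $\rk J\ge6$.

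Now consider the quadratic form $q=2Q\bmod2$ on $J'/2J'$. Its polar form has rank $2r$ if $i\le1$, and $2r+2$ if $i=2$. The rank of the matrix $\bigl(q(y_a-y_c)\bigr)$ exceeds this by at most~$2$. By \eqref{EqHalf} this matrix has zeros on the diagonal and ones elsewhere. Since $m$ is even, it is its own inverse over $\F_2$. So if $i=1$ then $2^{r+1}\le2r+2$, giving $r\le1$ and $\rk J\le5$. And if $i=2$ then $2^{r+2}\le2r+4$, giving $r=0$ and $\rk J\le4$. Therefore $i=0$, so $J_0$ is $0$, $\form{\text{unit}}$ or~$A$. The second claim follows.
\end{proof}

The next lemma concerns an arbitrary integral lattice $E$ of rank $6$. We write $q$ for the reduction of $Q$ to $E/2E\cong\F_2^6$. Recall that $\binom k2\bmod2$ is the second binary digit of $k\in\Z_2$.

\begin{lem}\label{LemRank}
Choose a lift $\tilde x\in E$ of each $x\in E/2E$, and set
\[
\beta(x,x')=\binom{Q(\tilde x-\tilde x')}2\bmod2.
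\]
There do not exist a function $w:E/2E\to\F_2$ and affine functions $\ell_x:E/2E\to\F_2$ such that, for all $x\ne x'$,
\[
\beta(x,x')=\begin{cases}1&\text{if }q(x+x')=0,\\ \ell_x(x')+w(x')&\text{if }q(x+x')=1.\end{cases}
\]
\end{lem}

\begin{proof}
Suppose they exist. For each $x$, the function
\[
\phi_x(x')=\beta(x,x')+q(x+x')\bigl(\ell_x(x')+w(x')+1\bigr)
\]
vanishes at $x$ and equals $1$ elsewhere. So the $\phi_x$ and the constants span the $64$-dimensional space of functions on $E/2E$.

On the other hand, $Q(\tilde x-\tilde x')$ is the sum of $Q(\tilde x')$ and an affine function of the six coordinates $\tilde x'_k$. We expand $\beta$ using
\[
\tbinom{a+c}2=\tbinom a2+ac+\tbinom c2,\qquad\tbinom{ac}2=a\tbinom c2+c^2\tbinom a2.
\]
This shows that every $\phi_x$ lies in the span of the following functions of $x'$:
\begin{itemize}
\item the $42$ squarefree monomials of degree at most $3$;
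\item the $7$ functions $\binom{\tilde x'_k}2$ and $\binom{Q(\tilde x')}2$;
\item the $8$ functions $w(x')$, $x'_kw(x')$ and $q(x')w(x')$.
\end{itemize}
This span contains the constants and has dimension at most $57$, which is a contradiction.
\end{proof}

\begin{thm}\label{ThmTwo}
No $\Z_2$-lattice of rank at least $7$ is admissible.
\end{thm}

\begin{proof}
We keep the notation of Lemma~\ref{LemHalf}, and show that each possibility for $K$ contradicts Lemma~\ref{LemRank}.

Suppose $K=\form{u/4}$, so that $\calC=\Z_2\cup(u/4+\Z_2)$. Apply admissibility to $\frac12E\oplus J_1\oplus K$. We get one point $(\tilde x/2,\,y(x),\,w(x))$ for each $x\in E/2E$, where $w(x)\in\Z_2$ is the coordinate in $K$. For $x\ne x'$, condition \eqref{EqAdm} says
\[
Q(\tilde x-\tilde x')+u\bigl(w(x)-w(x')\bigr)^2\not\equiv0,u\pmod4.
\]
If $Q(\tilde x-\tilde x')$ is even then this forces it to be $2$ modulo $4$. If it is odd then it is $-u+2w(x)+2w(x')$ modulo $4$. These are the conditions excluded by Lemma~\ref{LemRank}.

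Suppose $K=0$, so that $\calC=\Z_2$. Since $\rk L\ge7$, there is $z\in J_1$ with $Q(z)$ a unit. Apply admissibility to $\frac12E\oplus(J_1+\Z_2z/2)$. Over each $x\in E/2E$ we get two points
\[
P_x=\bigl(\tilde x/2,\;y(x)\bigr)\qquad\text{and}\qquad P'_x=\bigl(\tilde x/2+h(x),\;z/2+y'(x)\bigr),
\]
with $h(x)\in E$ and $y(x),y'(x)\in J_1$. Let $x\ne x'$. If $q(x+x')=0$, then comparing $P_x$ with $P_{x'}$ gives $Q(\tilde x-\tilde x')\equiv2\pmod4$. If $q(x+x')=1$, then $4Q(P'_x-P_{x'})$ is even and not divisible by $4$. That is,
\[
Q(\tilde x-\tilde x')+2b\bigl(h(x),\tilde x-\tilde x'\bigr)+Q(z)+2b\bigl(z,y'(x)-y(x')\bigr)\equiv2\pmod4.
\]
So the conditions excluded by Lemma~\ref{LemRank} hold with $w(x')=b(z,y(x'))\bmod 2$.
\end{proof}

\section{Averaging over rational reflections}\label{SecAverage}

From now on $\Lambda\subset\R^n$ is a lattice on which $Q$ is integer-valued, and $n\ge6$. We write $V=\Lambda\otimes\Q$, $\Lambda_p=\Lambda\otimes\Z_p$, $\Delta=\covol\Lambda$ and $e(t)=e^{2\pi it}$. The dual $\Lambda^*$ with respect to the dot product also lies in $V$.

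We need the following classical results on positive definite forms in at least five variables; see \cite[Ch.~11]{Iwaniec}. As $N\to\infty$ through integers represented by every $\Lambda_p$, the number of $u\in\Lambda$ with $Q(u)=N$ is $\gg N^{n/2-1}$, and the vectors $u/\sqrt N$ become equidistributed on the unit sphere. In particular (Tartakowsky's theorem), there is a constant $R$ such that
\begin{equation}\label{EqTart}
N>R\ \text{ and }\ N\in Q(\Lambda_p)\text{ for all }p\quad\Longrightarrow\quad N\in Q(\Lambda).
\end{equation}
Each $\Lambda_p$ is isotropic, so it represents every element of some nonzero ideal, which is $\Z_p$ for almost all $p$. Therefore $\Lambda$ represents all positive multiples of some positive integer. The same holds for $\Lambda^*$.

Fix a nonzero $c\in Q(\Lambda)$, and put $N_j=c\,(j!)^2$ and $U_j=\{u\in\Lambda:Q(u)=N_j\}$. Write $r_u$ for the reflection in $u^\perp$, which preserves $V$ when $u\in U_j$. We regard $V$ as a discrete group, and call a character of $V$ \emph{real} if it has the form $x\mapsto e(\xi\cdot x)$ with $\xi\in\R^n$. This identifies $\R^n$ with a Borel subset of the compact dual group $\widehat V$.

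The next lemma is proved by the circle method. Estimates of this type for linear phases on spheres are due to Magyar \cite{Magyar}.

\begin{lem}\label{LemReflect}
If $x\in V$ is nonzero and $\chi\in\widehat V$ is not real, then the mean of $\chi(r_ux)$ over $u\in U_j$ tends to $0$ as $j\to\infty$.
\end{lem}

\begin{proof}
Write $N=N_j$. Choose a positive integer $D$ such that $\ell(u)=2D\,x\cdot u$ is integer-valued on $\Lambda$. Choose integral coordinates $u_1,\dots,u_n$ on $\Lambda$ in which $\ell(u)=\ell_1u_1$. Define a real linear form $\theta=\theta_j$ by $\chi(u/DN)=e(\theta(u))$ for $u\in\Lambda$. Then
\[
\chi(r_ux)=\chi(x)\,e\bigl(-\ell(u)\theta(u)\bigr)\qquad(u\in U_j).
\]
Put
\[
T(\alpha)=\sum_{u\in\Lambda}\exp\bigl(-Q(u)/N\bigr)\,e\bigl(\alpha Q(u)-\ell(u)\theta(u)\bigr).
\]
It suffices to show that $\int_0^1T(\alpha)e(-\alpha N)\,d\alpha=o(N^{n/2-1})$.

Write $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le\sqrt N$ and $|\beta|\le1/(q\sqrt N)$. On each slice $u_1=\text{constant}$, the phase is $\alpha Q$ plus an affine function. Splitting the sum over the slice into classes modulo $q$, applying Poisson summation, and bounding the Gauss sums by $O(q^{(n-1)/2})$, we get the usual estimate for a theta series in $n-1$ variables. It is uniform in the affine function. Summing over the slices with their Gaussian weights gives
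\[
|T(\alpha)|\ll N^{n/2}\bigl(q(1+N|\beta|)\bigr)^{-(n-1)/2}.
\]
We have $(n-1)/2>2$. So the $\alpha$ with $q>B$ or $|\beta|>B/N$ contribute at most $\varepsilon(B)N^{n/2-1}$ to the integral, where $\varepsilon(B)\to0$ as $B\to\infty$. The remaining $\alpha$ have measure $O_B(1/N)$.

Hence, if the lemma fails, there are $B$ and $\varepsilon>0$ such that for infinitely many $j$ we have $|T(\alpha)|\ge\varepsilon N^{n/2}$ for some $\alpha$ with $q\le B$ and $|\beta|\le B/N$. By Weyl's inequality, each coefficient of the quadratic form $\alpha Q-\ell\theta$ is then within $O(1/N)$ of a rational number with bounded denominator. (Indeed, expanding $|T|^2$ shows that, for $\gg N^{n/2}$ vectors $h$ of length $O(\sqrt N)$, the polar form evaluated at $h$ has coefficients within $O(N^{-1/2})$ of integers. One then applies Vinogradov's lemma \cite[Lemma~3.2]{GT} along coordinate lines.) The coefficients of $\alpha Q$ have the same property. So do those of $\ell_1u_1\theta(u)$, and hence those of $\theta$.

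Thus there is a fixed positive integer $q_0$ such that, for infinitely many $j$, the coefficients of $q_0\theta_j$ are within $O(1/N_j)$ of integers. This says that on the lattice $(q_0/DN_j)\Lambda$, the character $\chi$ agrees with a real character $\xi_j$, where $|\xi_j|=O(1)$. These lattices increase and exhaust $V$. So $\chi$ is the real character given by any limit point of the $\xi_j$, contrary to hypothesis.
\end{proof}

A positive definite function $\gamma$ on $V$ is the Fourier transform of a finite measure $\sigma$ on $\widehat V$. We define its \emph{continuous part} to be
\[
\gamma_c(x)=\int_{\R^n}e(\xi\cdot x)\,d\sigma(\xi)\qquad(x\in\R^n).
\]
Below, the letters $M$ and $P$ always range over factorials.

\begin{lem}\label{LemCont}
Let $\gamma$ be positive definite on $V$.
\begin{enumerate}
\item For every lattice $\Gamma\subset V$ and Schwartz function $\varphi$,
\[
\lim_{M\to\infty}\covol(\Gamma/M)\sum_{x\in\Gamma/M}\varphi(x)\gamma(x)=\int\varphi\gamma_c.
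\]
In particular, $\gamma\ge0$ implies $\gamma_c\ge0$.
\item For nonzero $x\in V$, the mean of $\gamma(r_ux)$ over $u\in U_j$ tends to the mean of $\gamma_c(r_ux)$ over the unit sphere.
\item If $\gamma\ge0$, and $\gamma$ vanishes at all points of $V$ that have the same length as some nonzero $x\in V$, then $\gamma_c$ vanishes on the sphere of radius $|x|$.
\end{enumerate}
\end{lem}

\begin{proof}
By dominated convergence it is enough to prove (1) and (2) for a character $\chi$. They hold for real characters, by convergence of Riemann sums and by equidistribution. Suppose $\chi$ is not real. Then (2) is Lemma~\ref{LemReflect}. For (1), let $\xi_M$ be a shortest real vector that represents $\chi$ on $\Gamma/M$. Then $|\xi_M|\to\infty$, since a limit point would represent $\chi$ on $V$. So the sum tends to $0$ by Poisson summation. Finally, (3) follows from (1) and (2), because $r_ux$ runs over the whole sphere of radius $|x|$ as $u$ runs over the unit sphere.
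\end{proof}

\section{From Steinhaus sets to admissible lattices}\label{SecGlobal}

We keep the notation of Section~\ref{SecAverage}, and suppose that $S$ is a Steinhaus set for $\Lambda$. Then $Q(s-s')\notin Q(\Lambda)$ for distinct $s,s'\in S$. The set $S_N=S\cap(\Lambda/N)$ has $N^n$ points. If $g\in O(V)$ and $g\Lambda\subseteq\Lambda/N$, then these points are distinct modulo $g\Lambda$, which has index $N^n$. So $S$ meets each coset of $g\Lambda$ in $V$ exactly once.

For $x\in V$ put
\[
\eta_{N,P}(x)=N^{-n}\,\#\{(s,s')\in S_N\times S_N:\ s-s'\in x+P\Lambda\}.
\]
This function of $x$ is positive definite, with values in $[0,1]$. Choose a sequence of factorials $N\to\infty$ along which it converges for all $P$ and $x$, and write $\eta_P$ for the limit. It decreases as $P$ increases. For $\xi\in V$ put
\begin{equation}\label{EqEtaHat}
\eta'_M(\xi)=M^{-n}\sum_{x\in(\Lambda/M)/P\Lambda}\eta_P(x)\,e(\xi\cdot x),
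\end{equation}
where $P$ is any factorial with $\xi\in\Lambda^*/P$. Equivalently, $\eta'_M(\xi)$ is the limit in $N$ of the mean, over the cosets $t$ of $\Lambda/M$ in $\Lambda/N$, of
\begin{equation}\label{EqSquare}
\Bigl|M^{-n}\sum_{s\in S\cap t}e(\xi\cdot s)\Bigr|^2.
\end{equation}
So $\eta'_M$ is nonnegative and positive definite, and by convexity it decreases as $M$ increases. Finally define
\[
\gamma=\lim_P\eta_P\qquad\text{and}\qquad\gamma'=\lim_M\eta'_M.
\]
Both are nonnegative positive definite functions on $V$.

\begin{lem}\label{LemZeros}
The function $\gamma_c$ is nonnegative and integrable. It vanishes on every sphere about $0$ through a nonzero point of $\Lambda$. Its Fourier transform vanishes on every sphere about $0$ through a nonzero point of $\Lambda^*$.
\end{lem}

\begin{proof}
The sum of $\gamma$ over any coset of $\Lambda$ is at most $1$. So Lemma~\ref{LemCont}(1) gives $\gamma_c\ge0$ and $\int\gamma_c\le\Delta$. It follows that $\widehat{\gamma_c}$ is continuous, and it is nonnegative because $\gamma_c$ is positive definite.

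Suppose $x\in V$ is nonzero and $Q(x)\in Q(\Lambda)$. By Witt's theorem, $x\in g\Lambda$ for some $g\in O(V)$. For large $P$ we have $x+P\Lambda\subseteq g\Lambda\setminus\{0\}$, so $\gamma(x)=0$. Similarly, suppose $\xi\in V$ is nonzero and $Q(\xi)\in Q(\Lambda^*)$. Then $\xi\in g\Lambda^*$ for some $g\in O(V)$. For large $M$, the sum in \eqref{EqSquare} is a multiple of the sum of a nontrivial character of $(\Lambda/M)/g\Lambda$. So $\gamma'(\xi)=0$. By Lemma~\ref{LemCont}(3), $\gamma_c$ and $\gamma'_c$ vanish on the spheres through the nonzero points of $\Lambda$ and $\Lambda^*$ respectively.

It remains to compare $\widehat{\gamma_c}$ with $\gamma_c'$. Let $\varphi(x)=\exp(-aQ(x))$ with $a>0$. Poisson summation over $P\Lambda$ and \eqref{EqEtaHat} give
\[
\Delta M^{-n}\sum_{x\in\Lambda/M}\varphi(x)\,\eta_P(x)=P^{-n}\sum_{\xi\in\Lambda^*/P}\widehat\varphi(\xi)\,\eta'_M(\xi).
\]
The left side is decreasing in $P$ and the right side is decreasing in $M$. So the two iterated limits of this quantity both equal its infimum. Computing them with Lemma~\ref{LemCont}(1) gives
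\[
\int\widehat\varphi\,\widehat{\gamma_c}=\int\varphi\,\gamma_c=\Delta\int\widehat\varphi\,\gamma'_c.
\]
This holds for every $a$. By uniqueness of Laplace transforms, $\widehat{\gamma_c}$ and $\Delta\gamma'_c$ have the same mean over every sphere about $0$. Since $\widehat{\gamma_c}\ge0$, the last claim follows.
\end{proof}

\begin{lem}\label{LemNoCont}
We have $\gamma_c=0$.
\end{lem}

\begin{proof}
Suppose otherwise. We first realize $\gamma_c$ as the autocorrelation of a nonnegative function. Choose $N_k,P_k$ with $\eta_{N_k,P_k}\to\gamma$ pointwise. Then $\eta_{N_k,P_k}$ is the autocorrelation of the indicator function $h_k$ of the image of $S_{N_k}$ in $V/P_k\Lambda$, when each point has measure $N_k^{-n}$. An ultraproduct of real $L^2$ spaces is again an $L^2$ space, as a Banach lattice \cite{DK}. So we obtain a space $L^2(Y)$, an action $x\mapsto\tau_x$ of $V$ on it by isometries preserving the lattice operations, and $h\ge0$ with $\form{\tau_xh,h}=\gamma(x)$.

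Let $\Pi$ be the spectral projection corresponding to $\R^n\subset\widehat V$. By the spectral theorem and Lemma~\ref{LemCont}(1), it is the strong limit of the operators
\[
\Delta M^{-n}\sum_{x\in\Lambda/M}\varphi(x)\tau_x,
\]
where first $M\to\infty$, and then $\varphi$ runs through Gaussians of integral $1$ that concentrate at~$0$. So $F=\Pi h$ is nonnegative. By Bochner's theorem, the range of $\Pi$ consists of the vectors on which $V$ acts continuously for the Euclidean topology. It is therefore a closed sublattice, and on it $\tau$ extends to a continuous action of $\R^n$ by lattice isometries. Write $F_x=\tau_xF$. Then $\form{F_x,F_{x'}}=\gamma_c(x-x')$, and in particular $F\ne0$.

Fix a rotation $g$ of $\R^n$. By Lemma~\ref{LemZeros}, for each $x$ the functions $F_{x+\lambda}$ with $\lambda\in g\Lambda$ have essentially disjoint supports. Let $Y_x$ be the union of these supports. We have
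\[
F_z1_{\supp F}=\lim_k\min(F_z,kF).
\]
Applying $\tau_{-z}$ shows that this function has the same norm as $F1_{\supp F_{-z}}$. So the Cauchy--Schwarz inequality gives
\begin{align}\label{EqCS}
\sum_{\lambda\in g\Lambda}\gamma_c(x+\lambda)
&\le\sum_{\lambda\in g\Lambda}\|F1_{\supp F_{x+\lambda}}\|\,\|F1_{\supp F_{-x-\lambda}}\|\\
&\le\|F1_{Y_x}\|\,\|F\|\le\gamma_c(0).\notag
\end{align}
By Lemma~\ref{LemZeros}, all the nonconstant Fourier coefficients of the left side vanish, so it is constant almost everywhere. It is at least $\gamma_c(x)$, which tends to $\gamma_c(0)$ as $x\to0$. So equality holds in \eqref{EqCS} for almost every $x$, and for these $x$ the set $Y_x$ essentially contains $\supp F$.

The set $\supp F$ is $\sigma$-finite, so we may choose a jointly measurable version of $F_x(y)$ on $\R^n\times\supp F$. Apply the previous paragraph to a countable dense set of rotations. By Fubini's theorem there is $y$ such that
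\[
\Omega=\{x\in\R^n:F_x(y)>0\}
\]
tiles $\R^n$ almost everywhere under translation by $g\Lambda$, for all these $g$. Thus $\Omega$ has measure $\Delta$, and $\widehat{1_\Omega}$ vanishes at the nonzero points of each $g\Lambda^*$. By continuity it vanishes on every sphere about $0$ through a nonzero point of $\Lambda^*$.

We finish with the argument of \cite{KP}. Choose a positive integer $k$ all of whose positive multiples lie in $Q(\Lambda^*)$. Let $\Gamma$ be $\sqrt k\,\Z^n$ or $\sqrt k\,(\Z^{n-1}\oplus\sqrt2\,\Z)$, chosen so that $\Delta\covol\Gamma$ is irrational. Then $\widehat{1_\Omega}$ vanishes on $\Gamma\setminus\{0\}$. Hence $\sum_{\lambda\in\Gamma^*}1_\Omega(x+\lambda)=\Delta\covol\Gamma$ almost everywhere. This is absurd, because the left side is an integer or is infinite.
\end{proof}

\begin{thm}\label{ThmLocalGlobal}
Let $\Lambda$ be a rational lattice of dimension $n\ge6$ that has a Steinhaus set. Then $\Lambda_p$ is admissible for every prime $p$.
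\end{thm}

\begin{proof}
Fix $k$ and put $\Gamma=p^{-k}\Lambda$. Let $X$ be the finite set of nonzero $x\in\Gamma$ with $Q(x)\le R$, where $R$ is as in \eqref{EqTart}. By Lemmas \ref{LemCont}(2) and~\ref{LemNoCont}, the mean of $\sum_{x\in X}\gamma(r_ux)$ over $u\in U_j$ tends to~$0$. So there is $g\in O(V)$ with $\sum_{x\in X}\gamma(gx)<p^{-kn}$. Choose $P$ large and then $N$ large, so that $g\Gamma\subseteq\Lambda/N$ and
\[
\sum_{x\in X}\eta_{N,P}(gx)<p^{-kn}.
\]
Then fewer than $N^np^{-kn}$ pairs of points of $S_N$ have their difference in $gX$. But $\Lambda/N$ is the union of exactly $N^np^{-kn}$ cosets of $g\Gamma$. So one of these cosets contains no such pair.

Move that coset onto $\Gamma$ by a translation followed by $g^{-1}$. The points of $S$ in it become a set $T\subset\Gamma$ with one point in each coset of $\Lambda$. If $d$ is the difference of two distinct points of $T$, then $Q(d)>R$ and $Q(d)\notin Q(\Lambda)$. Also, $d\in\Lambda_l$ for every prime $l\ne p$. So \eqref{EqTart} forces $Q(d)\notin Q(\Lambda_p)$. This is condition \eqref{EqAdm} for the lattice $p^{-k}\Lambda_p$. Every lattice containing $\Lambda_p$ lies in one of these, so $\Lambda_p$ is admissible.
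\end{proof}

\begin{thm}\label{ThmMain}
Let $\Lambda$ be a rational lattice in $\R^n$ with $n\ge7$. Then no subset of $\R^n$ meets every isometric copy of $\Lambda$ in exactly one point.
\end{thm}

\begin{proof}
Otherwise $\Lambda_2$ would be admissible by Theorem~\ref{ThmLocalGlobal}, contrary to Theorem~\ref{ThmTwo}.
\end{proof}

\begin{remark}
The hypothesis $n\ge7$ is used only in Section~\ref{SecTwo}. In dimension $6$, Theorem~\ref{ThmLocalGlobal} shows that it would be enough to find one prime at which $\Lambda$ is not admissible. The count in Lemma~\ref{LemRank} does not supply one, since with $E$ of rank $5$ it compares $39$ with~$32$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} A. Blokhuis and G. E. Moorhouse, \emph{Some $p$-ranks related to orthogonal spaces}, J. Algebraic Combin. \textbf{4} (1995), 295--316.

\bibitem{CM} W. K. Chan and R. D. Mauldin, \emph{Steinhaus tiling problem and integral quadratic forms}, Proc. Amer. Math. Soc. \textbf{135} (2007), 337--342.

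\bibitem{DK} D. Dacunha-Castelle and J.-L. Krivine, \emph{Applications des ultraproduits \`a l'\'etude des espaces et des alg\`ebres de Banach}, Studia Math. \textbf{41} (1972), 315--334.

\bibitem{Davies} J. Davies, \emph{Measurable obstructions for unmeasurable colourings}, arXiv:2610.12301.

\bibitem{FKW} H. Furstenberg, Y. Katznelson and B. Weiss, \emph{Ergodic theory and configurations in sets of positive density}, in: Mathematics of Ramsey Theory, Springer, 1990, 184--198.

\bibitem{GM} D. Goldstein and R. D. Mauldin, \emph{On the Steinhaus tiling problem in three dimensions}, arXiv:1304.8047.

\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{Iwaniec} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Grad. Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem{JM} S. Jackson and R. D. Mauldin, \emph{On a lattice problem of H. Steinhaus}, J. Amer. Math. Soc. \textbf{15} (2002), 817--856.

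\bibitem{Survey} S. Jackson and R. D. Mauldin, \emph{Survey of the Steinhaus tiling problem}, Bull. Symbolic Logic \textbf{9} (2003), 335--361.

\bibitem{KP} M. N. Kolountzakis and M. Papadimitrakis, \emph{The Steinhaus tiling problem and the range of certain quadratic forms}, Illinois J. Math. \textbf{46} (2002), 947--951.

\bibitem{KW} M. N. Kolountzakis and T. Wolff, \emph{On the Steinhaus tiling problem}, Mathematika \textbf{46} (1999), 253--280.

\bibitem{Magyar} \'A. Magyar, \emph{Diophantine equations and ergodic theorems}, Amer. J. Math. \textbf{124} (2002), 921--953.

\bibitem{MY} R. D. Mauldin and A. Q. Yingst, \emph{Comments about the Steinhaus tiling problem}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2071--2079.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\end{thebibliography}

\end{document}
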